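\documentclass[12pt,reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{macaulay}{Theorem}
\newtheorem*{mainthm}{Theorem 1.5}

\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Murai's theorem on Gotzmann monomial ideals]
{A short proof of Murai's theorem on Gotzmann monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of monomials of one degree is Gotzmann if the ideal it generates has the slowest growth allowed by Macaulay's theorem.
Murai determined the integers $a>0$ for which every Gotzmann set of $a$ monomials without a common factor is lexsegment after a permutation of the variables.
We give a short proof of his theorem which assumes only Macaulay's theorem.
It uses no induction, no persistence theorem and no structure theorem for general Gotzmann sets.
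\end{abstract}

\maketitle

\section*{Introduction}
Let $R=K[x_1,\dots,x_n]$, with $n\geq 2$, be a standard graded polynomial ring over a field $K$.
As in \cite{M}, we write $M=\{x_1,\dots,x_n\}$, and $M^d$ stands for the monomials of degree $d$.
If $A$ and $B$ are sets of monomials, then $AB$ is the set of products $uv$ with $u\in A$ and $v\in B$.
Thus the ideal generated by $V\subset M^d$ has dimension $|V|$ in degree $d$ and dimension $|MV|$ in degree $d+1$.

Every integer $a>0$ has exactly one expansion
\[
a=\sum_{j=p}^{n-1}\binom{a(j)+j}{j},\qquad a(n-1)\geq\dots\geq a(p)\geq 0,\quad p\geq 1,
\]
its $(n-1)$\textit{th binomial representation}.
Put $a^{<n-1>}=\sum_{j=p}^{n-1}\binom{a(j)+j+1}{j}$.
We order monomials of the same degree lexicographically, with $x_1>\dots>x_n$.
The \textit{lexsegment set} $Lex(n,d,a)$ consists of the $a$ largest elements of $M^d$.
The only result that our proof quotes is the following one of Macaulay \cite{Mac}.
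See \cite[\S 4.2]{BH}, and \cite[\S\S 2 and 4]{MH} for this formulation.

\begin{macaulay}[Macaulay]
Every nonempty $V\subset M^d$ satisfies $|MV|\geq |V|^{<n-1>}$, and lexsegment sets give equality.
\end{macaulay}

We use the following terms for a nonempty set $V\subset M^d$.
\begin{itemize}
\item[(i)] $V$ is a \textit{Gotzmann set} if $|MV|=|V|^{<n-1>}$.
\item[(ii)] $V$ is \textit{strongly stable} if $x_iv/x_j\in V$ whenever $v\in V$, $x_j\mid v$ and $i<j$.
\item[(iii)] $V\sim V'$ means that some permutation of the variables carries $V$ to $V'$.
\end{itemize}
Multiplying $V$ by a monomial changes neither $|V|$ nor $|MV|$.
In classifying Gotzmann sets one may therefore assume that the greatest common divisor $\gcd(V)$ is $1$.

The purpose of this paper is to give a simpler proof of \cite[Theorem 1.6]{M}.
(Numbered statements of \cite{M,S,MH} refer to the arXiv versions.)

\begin{mainthm}[Murai]
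For an integer $a>0$ with $(n-1)$th binomial representation $\sum_{j=p}^{n-1}\binom{a(j)+j}{j}$, the following are equivalent:
\begin{itemize}
\item[(i)] $a(n-1)=a(p)$;
\item[(ii)] in every degree $e$, each Gotzmann set $V\subset M^e$ with $|V|=a$ and $\gcd(V)=1$ satisfies $V\sim Lex(n,e,a)$;
\item[(iii)] each Gotzmann set $V$ with $|V|=a$ and $\gcd(V)=1$ satisfies $V\sim V'$ for a strongly stable set $V'$.
\end{itemize}
\end{mainthm}

Murai's proof of (i)$\Rightarrow$(ii) rests on a decomposition lemma for arbitrary Gotzmann sets \cite[Lemma 2.3]{S}.
That lemma is the core of his proof of Gotzmann's persistence theorem \cite{G} for monomial ideals, and it requires a long case analysis of binomial representations, together with \cite[Lemmas 1.6 and 1.7]{S}.
Two inductions then determine the degree of $V$ and the set $V$ itself.

We show that all of this can be dropped.
Under (i), the one numerical inequality needed follows directly from strict subadditivity (Lemma \ref{numerical}).
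It applies to every variable, and shows that each variable acts on the degree $e$ part of $R/(V)$ either injectively or as zero.
This determines $V$ at once.
For (iii)$\Rightarrow$(i), we replace the recursive construction of \cite{M} by a single formula whose verification takes a few lines.

Several elementary steps are Murai's, and we reprove them here.
They are the subadditivity in Lemma \ref{subadditive} with its proof \cite[Lemma 1.5]{S}, the splitting of $V$ along a variable with the two resulting estimates \cite[Lemmas 2.1 and 2.2]{S}, the exchange of variables in claim (\#) of \cite{S}, and the divisibility argument in \cite[Lemma 1.5]{M}.
The idea of detecting equality through strict subadditivity is also in \cite{M}, and a relative of our counterexample is \cite[Example 3.2]{MH}.

Among related works, Bigatti, Geramita and Migliore \cite{BGM} and Murai and Hibi \cite{MH} obtain structure theorems for homogeneous ideals of extremal growth with the help of the persistence theorem; we comment on that approach in Remark \ref{persistence}.
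The corresponding uniqueness problem for families of finite sets was studied by F\"uredi and Griggs \cite{FG}.

\section{Proof of Theorem \ref{main}}
The notation below and the first two lemmas apply to any number $n\geq1$ of variables.

Let $f_n(h)$ be the least value of $|MV|$ over all sets $V$ of $h$ monomials of a common degree in $n$ variables.
By Macaulay's theorem every lexsegment set attains this minimum, and $V$ is Gotzmann exactly when $|MV|=f_n(|V|)$.
In one variable only $h=0,1$ occur, and $f_1(h)=h$.
We also put $f_0(0)=0$.

Let $m_n(d)=|M^d|=\binom{d+n-1}{n-1}$, with $m_0(d)=0$ for $d\geq1$.
For $0\leq q\leq n$, let $P_q^d$ be the set of monomials in $M^d$ which are divisible by at least one of $x_1,\dots,x_{n-q}$.
It is a lexsegment set, of size
\[
\ell_{n,q}(d)=m_n(d)-m_q(d).
\]
Pascal's rule reads $m_n(d)=m_n(d-1)+m_{n-1}(d)$, and telescoping gives
\begin{equation}\label{telescope}
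\ell_{n,q}(d)=\sum_{j=q}^{n-1}\binom{d-1+j}{j}\qquad(d\geq 1).
\end{equation}
So condition (i) of the theorem says that $a=\ell_{n,p}(d)$, where $d=a(p)+1$.

\begin{lemma}\label{additive}
Let $d\geq1$, $0\leq q\leq n$ and $0\leq r\leq m_q(d)$. Then
\[
f_n(\ell_{n,q}(d))=\ell_{n,q}(d+1)
\quad\text{and}\quad
f_n(\ell_{n,q}(d)+r)=f_n(\ell_{n,q}(d))+f_q(r).
\]
\end{lemma}
\begin{proof}
Let $N$ be the set of the last $q$ variables.
For any set $U$ of monomials of degree $d$ in these variables, we have the disjoint union
\begin{equation}\label{tail}
M(P_q^d\cup U)=P_q^{d+1}\sqcup NU.
\end{equation}
Take for $U$ the lexsegment set of size $r$ in the variables $N$.
Then $P_q^d\cup U$ is lexsegment, so $f_n(\ell_{n,q}(d)+r)=\ell_{n,q}(d+1)+f_q(r)$.
Both formulas follow.
\end{proof}

\begin{lemma}\label{subadditive}
The function $f_n$ is strictly increasing.
If $n\geq2$ and $r,s>0$, then
\[
f_n(r)+f_n(s)>f_n(r+s).
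\]
\end{lemma}
\begin{proof}
Deleting the largest element $u$ of a Gotzmann set $V$ deletes $x_1u$ from $MV$.
This proves the first assertion.

For the second, take Gotzmann sets $A$ and $B$ of sizes $r$ and $s$, and put $u=\min A$ and $v=\max B$.
The sets $A'=x_1vA$ and $B'=x_2uB$ have the same degree.
They are disjoint, because $\min A'=x_1uv>x_2uv=\max B'$.
Since $x_1x_2uv$ lies in both $MA'$ and $MB'$, we get
$f_n(r+s)\leq|MA'\cup MB'|<f_n(r)+f_n(s)$.
\end{proof}

For the next two lemmas, fix $d\geq1$ and $1\leq p\leq n-1$, and put
\[
a=\ell_{n,p}(d),\qquad \alpha=\ell_{n-1,p}(d),\qquad \beta=\ell_{n-1,p-1}(d).
\]
Here $\alpha$ and $\beta$ count the elements of $P_p^d$ not divisible by $x_1$ and by $x_n$, respectively.
Pascal's rule gives
\begin{equation}\label{differences}
\begin{gathered}
a-\alpha=m_n(d-1)=\ell_{n,n-1}(d),\\
a-\beta=\ell_{n,p}(d-1),\qquad \beta-\alpha=m_p(d-1).
\end{gathered}
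\end{equation}

\begin{lemma}\label{numerical}
One has
\begin{equation}\label{endpoints}
f_n(a)=a+f_{n-1}(\beta)=f_n(a-\alpha)+f_{n-1}(\alpha).
\end{equation}
If $0<b<\beta$ and $b\neq\alpha$, then $f_n(a-b)+f_{n-1}(b)>f_n(a)$.
\end{lemma}
\begin{proof}
By Lemma \ref{additive}, the first equality in (\ref{endpoints}) is Pascal's rule
$\ell_{n,p}(d+1)=\ell_{n,p}(d)+\ell_{n-1,p-1}(d+1)$.
The equality of the outer terms is Lemma \ref{additive} with $q=n-1$ and $r=\alpha$.

In each of the two computations below, the equalities come from (\ref{differences}) and Lemma \ref{additive}, and the inequality comes from Lemma \ref{subadditive}.

Suppose $0<b<\alpha$.
Then $m_{n-1}(d)\geq\alpha\geq2$, so $n-1\geq2$.
Taking $q=n-1$, we obtain
\begin{align*}
f_n(a-b)+f_{n-1}(b)
&=f_n(a-\alpha)+f_{n-1}(\alpha-b)+f_{n-1}(b)\\
&>f_n(a-\alpha)+f_{n-1}(\alpha).
\end{align*}

Suppose $\alpha<b<\beta$.
Then $m_p(d-1)\geq2$, so $p\geq2$ and $d\geq2$.
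Take $q=p$, in degree $d-1$ for $f_n$ and in degree $d$ for $f_{n-1}$.
This gives
\begin{align*}
f_n(a-b)+f_{n-1}(b)
&=f_n(a-\beta)+f_p(\beta-b)+f_p(b-\alpha)+f_{n-1}(\alpha)\\
&>f_n(a-\beta)+f_p(\beta-\alpha)+f_{n-1}(\alpha)\\
&=f_n(a-\alpha)+f_{n-1}(\alpha).
\end{align*}
In both cases the last expression is $f_n(a)$, by (\ref{endpoints}).
\end{proof}

Given $V\subset M^e$, let $V_i$ and $Z_i$ be the sets of multiples of $x_i$ in $V$ and in $MV$, respectively.

\begin{lemma}\label{dichotomy}
Let $V\subset M^e$ be a Gotzmann set with $|V|=\ell_{n,p}(d)$ and $\gcd(V)=1$.
For every $i$, one of the following holds:
\begin{itemize}
\item[(A)] $Z_i=x_iV$;
\item[(B)] $Z_i=MV_i$, the set $V_i$ is Gotzmann of size $m_n(d-1)$, and $p<n-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $b=|V\setminus V_i|$, which is positive because $\gcd(V)=1$.
The set $MV\setminus Z_i=(M\setminus\{x_i\})(V\setminus V_i)$ has at least $f_{n-1}(b)$ elements.
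Hence
\[
|Z_i|\leq f_n(a)-f_{n-1}(b).
\]
Since $x_iV\subset Z_i$, it follows from (\ref{endpoints}) that $f_{n-1}(b)\leq f_{n-1}(\beta)$, so $b\leq\beta$.
If $b=\beta$, then $|Z_i|\leq a$ and (A) holds.

Suppose $b<\beta$. Since $MV_i\subset Z_i$, we have
\[
f_n(a-b)\leq|MV_i|\leq|Z_i|\leq f_n(a)-f_{n-1}(b).
\]
Lemma \ref{numerical} forces $b=\alpha$, and then equality holds throughout.
Moreover $|V_i|=a-\alpha=m_n(d-1)$, and $\alpha=b>0$ gives $p<n-1$.
Thus (B) holds.
\end{proof}

\begin{theorem}[Murai]\label{main}
For an integer $a>0$ with $(n-1)$th binomial representation $\sum_{j=p}^{n-1}\binom{a(j)+j}{j}$, the following are equivalent:
\begin{itemize}
\item[(i)] $a(n-1)=a(p)$;
\item[(ii)] in every degree $e$, each Gotzmann set $V\subset M^e$ with $|V|=a$ and $\gcd(V)=1$ satisfies $V\sim Lex(n,e,a)$;
\item[(iii)] each Gotzmann set $V$ with $|V|=a$ and $\gcd(V)=1$ satisfies $V\sim V'$ for a strongly stable set $V'$.
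\end{itemize}
\end{theorem}

\begin{proof}
((i)$\Rightarrow$(ii))
By (\ref{telescope}) we have $a=\ell_{n,p}(d)$ with $d=a(p)+1$, so Lemma \ref{dichotomy} applies to $V$.
Put $W=M^e\setminus V$.
If (A) holds for $i$, then
\begin{equation}\label{exchange}
w\in W\ \text{ and }\ x_j\mid w\quad\Longrightarrow\quad x_iw/x_j\in W.
\end{equation}
Indeed, $x_iw/x_j\in V$ would give $x_iw\in Z_i=x_iV$, that is, $w\in V$.

First let $p=n-1$, so that $a=m_n(d-1)$.
Then (A) holds for every $i$.
By (\ref{exchange}), $W$ is empty or is all of $M^e$.
Hence $V=M^e$, and $e=d-1$ by counting.
After dividing by the greatest common divisor, this shows that \textit{every Gotzmann set of size $m_n(d-1)$ has the form $uM^{d-1}$ for a monomial $u$}.

Now let $p$ be arbitrary, and suppose that (B) holds for $i$.
We have just seen that $V_i=uM^{d-1}$, and $x_i$ divides $u=\gcd(V_i)$.
On the other hand $x_iV\subset Z_i=uM^d$, so $u$ divides $\gcd(x_iV)=x_i$.
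Thus $V_i=x_iM^{d-1}$.
In particular $e=d$, and $x_i$ divides no element of $W$.

Consequently (\ref{exchange}) holds for every variable $x_i$ which occurs in $W$.
So $W$ is empty or consists of all monomials of degree $e$ in the variables which occur in it.
If we number these variables last, then $V$ is lexsegment.
\medskip

\noindent((ii)$\Rightarrow$(iii))
This is immediate, as $Lex(n,e,a)$ is strongly stable.
\medskip

\noindent((iii)$\Rightarrow$(i))
Suppose $a(n-1)>a(p)$.
Put $d=a(n-1)+1\geq2$, and let $q$ be the least index with $a(q)=d-1$.
Then $p<q\leq n-1$, and $a(j)\leq d-2$ for $p\leq j<q$.
By (\ref{telescope}),
\[
a=\ell_{n,q}(d)+r,\qquad 0<r\leq\ell_{q,p}(d-1)<m_q(d-1).
\]
Let $L$ be the lexsegment set of size $r$ and degree $d-1$ in the last $q$ variables.
It omits the smallest monomial $x_n^{d-1}$.
Define
\[
V=P_q^d\cup x_nL.
\]
Then $|V|=a$.
By (\ref{tail}) and Lemma \ref{additive} we have $|MV|=\ell_{n,q}(d+1)+f_q(r)=f_n(a)$, so $V$ is Gotzmann.
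Also $\gcd(V)=1$, because $x_1^d\in V$ and the elements of $x_nL$ are prime to $x_1$.

Suppose that $V$ is strongly stable for some ordering of the variables.
Take $v\in x_nL$, and let $x_j$ be the first variable in that ordering which divides $v$.
Stability gives $x_j^d\in V$.
Since $j>n-q$, this means $x_j^d\in x_nL$.
Hence $j=n$ and $x_n^{d-1}\in L$, a contradiction.
So (iii) fails.
\end{proof}

\begin{exam}
For $n=3$, the smallest integer violating (i) is $4=\binom{3}{2}+\binom{1}{1}$.
Here $d=q=2$ and $L=\{x_2\}$, so the construction gives
\[
V=\{x_1^2,\ x_1x_2,\ x_1x_3,\ x_2x_3\}.
\]
This set has $|MV|=8=4^{<2>}$.
It contains $x_2x_3$ but neither $x_2^2$ nor $x_3^2$, so no permutation makes it strongly stable.
\end{exam}

\begin{remark}\label{persistence}
Gotzmann's persistence theorem \cite{G} implies that if $V$ is Gotzmann, then so is $MV$.
Granting it, one can obtain (i)$\Rightarrow$(ii) from Hilbert polynomials, in the spirit of \cite{BGM}.
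Namely, for $I=(V)$ and all $s\geq0$ it gives
\[
\dim_K(R/I)_{e+s}=m_n(e+s)-m_n(d+s)+m_p(d+s).
\]
As $\gcd(V)=1$, this polynomial in $s$ is zero or has degree less than $n-2$.
If $p=n-1$, it follows that $e=d-1$, and so $V=M^e$.
If $p<n-1$, it follows that $e=d$ and $\dim R/I=p$.
Then $I$ lies in an ideal generated by $n-p$ variables, and $V\sim P_p^d$ by counting.
This argument moves the difficulty into the persistence theorem, whose monomial case is the main result of \cite{S}.
The proof of Theorem \ref{main} above does not depend on it.
\end{remark}

\end{document}
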